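\documentclass[12pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\p}{\partial}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Algebraically compact artinian rings]{Algebraically compact artinian
rings need not be $\Sigma$-algebraically compact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that algebraic compactness and $\Sigma$-algebraic compactness are
different properties of right artinian rings. Our example is a local ring of
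$4\times4$ matrices over a field. It has length four as a right module over
itself, and its countable power has a nonzero direct summand without
indecomposable summands. We prove that length four and Loewy length three are
the least possible, and that local examples exist in exactly those infinite
cardinalities $\kappa$ for which $\kappa^{\aleph_0}=\kappa$. We also separate
the two properties for modules of length two over a two-sided artinian ring.
Both constructions rest on a field with two non-commuting derivations which is
injective over its ring of differential operators. For a field with a single
derivation we show that the two properties coincide.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

A module $M$ is \emph{algebraically compact} if every system of linear
equations which is finitely solvable in $M$ is solvable in $M$. By a theorem of
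Warfield~\cite{Warfield}, this is the same as being pure-injective. The module
is \emph{$\Sigma$-algebraically compact} if all direct sums of copies of $M$
are algebraically compact. Both notions are basic in the study of direct sum
decompositions and in the model theory of modules, see~\cite{HZ,JL,Prest}.

Gruson--Jensen~\cite{GJ} and Zimmermann~\cite{Z77} described the two notions in
terms of the subgroups of $M$ that can be defined by finite linear systems. The
first is a compactness condition on the cosets of these subgroups, and the
second is the descending chain condition on them. The ring of $p$-adic integers
has the first property and not the second, so the notions differ for noetherian
rings.

For artinian rings the matter is less clear. The definable subgroups of the
right module $R_R$ are left ideals. Hence $R_R$ is $\Sigma$-algebraically
compact whenever $R$ is \emph{left} artinian, and in particular for all Artin
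algebras. On the other hand, Zimmermann~\cite{Z82} showed in 1982 that for a
\emph{right} artinian ring $R$ the module $R_R$ may fail to be algebraically
compact. These facts leave the following question, to which we know no answer
in the literature:
\begin{quote}
\emph{If $R$ is right artinian and $R_R$ is algebraically compact, must $R_R$
be $\Sigma$-algebraically compact?}
\end{quote}
The answer is yes for countable rings, by a counting argument. It is also yes
for the corresponding question about injectivity, since direct sums of
injective right modules over a right artinian ring are injective.

In this paper we prove that the answer is no, and we determine how small a
counterexample can be.

{\bf Right artinian rings. }
We write $J$ for the Jacobson radical of a ring $R$, and we call the
composition length of $R_R$ the \emph{right length} of $R$. A module is
\emph{superdecomposable} if it is nonzero and has no indecomposable direct
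summand.

\begin{theorem}\label{thm:main1}
Let $\kappa$ be an infinite cardinal with $\kappa^{\aleph_0}=\kappa$, for
example $\kappa=2^{\aleph_0}$. In every characteristic there exist a field $K$
and a subring $R\subset M_4(K)$, both of cardinality $\kappa$, such that
\begin{enumerate}[label=(\alph*)]
\item $R$ is local and right artinian, of right length four, with $J^3=0$;
\item $R_R$ is algebraically compact;
\item $R_R$ is not $\Sigma$-algebraically compact;
\item the right module $R^\N$ has a superdecomposable direct summand.
\end{enumerate}
\end{theorem}

Part (d) measures how far $R$ is from the chain condition. Indeed, every
summand of a power of a $\Sigma$-algebraically compact module is a direct sum
of indecomposable modules, see~\cite[Chapter~8]{JL}. The next result says that
the numerical data in Theorem~\ref{thm:main1} cannot be improved.

\begin{theorem}\label{thm:main2}
Let $R$ be a right artinian ring such that $R_R$ is not $\Sigma$-algebraically
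compact. Then $J^2\neq0$ and the right length of $R$ is at least four. If
moreover $R$ is local and $R_R$ is algebraically compact, then $R$ is infinite
and $|R|^{\aleph_0}=|R|$.
\end{theorem}

{\bf Modules of finite length. }
The ring in Theorem~\ref{thm:main1} cannot be left artinian. If we replace the
regular module by an arbitrary module of finite length, then the minimum
condition may be imposed on both sides.

\begin{theorem}\label{thm:main3}
There exist a local ring $A$ with radical square zero, of length four on either
side, and a right $A$-module of length two which is algebraically compact but
not $\Sigma$-algebraically compact.
\end{theorem}

Length two is optimal here, since simple modules over artinian rings are
$\Sigma$-algebraically compact.

{\bf Fields with two derivations. }
Both examples come from a field $K$ with derivations $\p_1,\p_2$ between which
no relation is imposed. The ring $\cD$ of differential operators has two
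features that work in opposite directions. It has countable dimension over $K$,
so that Baer's criterion involves only countably many elements of $K$ at a
time. We can therefore make $K$ injective over $\cD$ by adjoining, $\omega_1$
times, the linearly compact module of formal Taylor series. At the same time
$\cD$ is not left noetherian, and for an injective $K$ this produces an infinite
descending chain of solution spaces. It remains to hide $\p_1$ and $\p_2$ in
the multiplication of an artinian ring without losing compactness.

The closest earlier work is that of Zimmermann~\cite{Z82}. Cozzens~\cite{Cozzens}
used a universal field with one derivation to obtain a simple injective module
over $K[\p]$, and our Proposition~\ref{prop:field} is a counterpart of this for
several free derivations. Encoding a derivation in a finite dimensional
bimodule is also a known device, see Ringel~\cite{Ringel}. For one derivation,
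however, there is no room between the two notions of compactness: we show in
Proposition~\ref{prop:one} that they are equivalent for the $K[\p]$-module $K$.

\begin{remark}
Faith's conjecture asks whether a semiprimary ring $R$ with $R_R$ injective is
quasi-Frobenius, or equivalently whether $R_R$ is then $\Sigma$-injective,
see~\cite{ANY,PD}. Theorem~\ref{thm:main1} shows that the analogous statement
for pure-injectivity fails even for right artinian rings. It does not decide
the conjecture itself.
\end{remark}

{\bf Organization of the paper. }
Section~\ref{sec:compact} collects the criteria for algebraic compactness that
we use and derives from them Theorem~\ref{thm:main2}, which is the combination
of Corollary~\ref{cor:length} and Proposition~\ref{prop:card}. In
Section~\ref{sec:fields} we construct the field $K$, and in
Section~\ref{sec:module} we prove Theorem~\ref{thm:main3}.
Theorem~\ref{thm:main1} is proved in Section~\ref{sec:ring}: parts (a)--(d) are
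Lemma~\ref{lem:ring} and Propositions~\ref{prop:compact},
\ref{prop:not-Sigma} and~\ref{prop:super}. The Appendix treats fields with one
derivation.

\section{Algebraically compact modules}\label{sec:compact}

All rings are associative with unit. We write $M^{(I)}\subset M^I$ for the
direct sum and the direct product of copies of $M$ indexed by $I$, and
$\N=\{0,1,2,\dots\}$.

\subsection{Definable subgroups}

We state the definitions for right modules. They apply to left modules with
the obvious changes.

\begin{definition}
A finite matrix $(r_{jk})$ over $R$ with $m$ rows assigns to each right
$R$-module $M$ the groups
$$
  Z(M)=\Bigl\{(u_j)\in M^m \Bigm| \sum_j u_jr_{jk}=0 \text{ for all }k\Bigr\},
  \qquad P(M)=\mathrm{pr}_1\bigl(Z(M)\bigr).
$$
The subgroups $P(M)\subset M$ obtained in this way are called \emph{definable}.
\end{definition}

Other names are ``finite matrix subgroups'' and ``pp-definable subgroups''.
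Given two such assignments $P$ and $P'$, the assignment
$M\mapsto P(M)\cap P'(M)$ is again of this form. Definable subgroups are
preserved by all endomorphisms of $M$. If $M$ is annihilated by an ideal
$\mathfrak a$, then its definable subgroups over $R$ and over $R/\mathfrak a$
are the same.

We use the following two standard results.

\begin{theorem}[{\cite[Theorem~7.1]{JL}, \cite[Theorem~5]{HZ}}]\label{thm:ac}
For a module $M$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $M$ is algebraically compact;
\item every family of cosets of definable subgroups of $M$ with the finite
intersection property has nonempty intersection;
\item for every set $I$, the sum map $M^{(I)}\to M$ extends to a homomorphism
$M^I\to M$. \qed
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite{GJ,Z77}, see also \cite[Theorem~8.1]{JL}}]\label{thm:Sigma}
A module is $\Sigma$-algebraically compact if and only if its definable
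subgroups satisfy the descending chain condition. \qed
\end{theorem}

By condition (iii), injective modules are algebraically compact. In particular,
every module over a semisimple ring is $\Sigma$-algebraically compact.

\subsection{Restrictions on length and cardinality}

\begin{lemma}\label{lem:radical}
Let $R$ be a ring such that $R/J$ is semisimple. If the right module $J_R$ is
$\Sigma$-algebraically compact, then so is $R_R$.
\end{lemma}

\begin{proof}
Consider a finite matrix with associated groups $Z$ and $P$. Both $Z(R)$ and
$Z(J)=Z(R)\cap J^m$ are left $R$-modules, and $Z(R)/Z(J)$ embeds in $(R/J)^m$.
Hence its quotient $P(R)/P(J)$ is a left $R$-module of finite length.

Let now $P_0(R)\supset P_1(R)\supset\cdots$ be a chain of definable subgroups.
After replacing $P_n$ by $P_0\cap\dots\cap P_n$, the groups $P_n(J)$ form a
descending chain as well. By Theorem~\ref{thm:Sigma} they are equal to a fixed
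left ideal $L$ for all $n\geq n_0$. The modules $P_n(R)/L$ with $n\geq n_0$
then form a descending chain of left modules of finite length, which becomes
stationary.
\end{proof}

\begin{corollary}\label{cor:length}
Let $R$ be right artinian. If $J^2=0$, or if the right length of $R$ is at most
three, then $R_R$ is $\Sigma$-algebraically compact.
\end{corollary}

\begin{proof}
If $J^2=0$, then $J$ is a module over the semisimple ring $R/J$ and
Lemma~\ref{lem:radical} applies.

Suppose that $J^2\neq0$ and that the right length is at most three. Since $J$
is nilpotent, $R\supsetneq J\supsetneq J^2\supsetneq0$ is then a composition
series and $J^3=0$. As $J/J^2$ is simple, the right module $J$ is cyclic. It is
annihilated by $J^2$ and has length two, so $J\cong R/J^2$. This module is
$\Sigma$-algebraically compact by the first case applied to the ring $R/J^2$.
We conclude again by Lemma~\ref{lem:radical}.
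\end{proof}

\begin{proposition}\label{prop:card}
Let $R$ be a local right artinian ring such that $R_R$ is algebraically compact
but not $\Sigma$-algebraically compact. Then $R$ is infinite and
$|R|^{\aleph_0}=|R|$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:Sigma} there is a chain
$P_0\supsetneq P_1\supsetneq\cdots$ of definable subgroups of $R_R$. Thus $R$
is infinite. Since $R_R$ has finitely many composition factors, all isomorphic
to $R/J$, we have $|R|=|R/J|$.

Each $P_n/P_{n+1}$ is a nonzero left $R$-module. It has a simple subquotient,
and hence at least $|R|$ elements. Choose sets of representatives
$T_n\subset P_n$ for $P_n/P_{n+1}$. For every sequence $(t_n)\in\prod_nT_n$ the
cosets $t_0+\dots+t_n+P_{n+1}$ are nested, so they have a common element by
Theorem~\ref{thm:ac}(ii). If two sequences first differ at the index $n$, then
their $n$-th cosets are disjoint. Therefore $|R|\geq|R|^{\aleph_0}$.
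\end{proof}

Corollary~\ref{cor:length} and Proposition~\ref{prop:card} prove
Theorem~\ref{thm:main2}.

\section{Fields with free derivations}\label{sec:fields}

\subsection{The ring of operators}

Let $n\geq1$. By an \emph{$n$-differential field} we mean a field $K$ together
with derivations $\p_1,\dots,\p_n$, which are not required to commute. Its
\emph{field of constants} is $C=\bigcap_i\ker\p_i$.

Let $\cD=\cD_K$ be the ring generated by $K$ and symbols $\p_1,\dots,\p_n$
subject only to the relations
$$
  \p_i\,a=a\,\p_i+\p_i(a),\qquad a\in K.
$$
The words in the letters $\p_i$ form a basis of $\cD$ as a left $K$-vector
space. Filtering $\cD$ by the length of words, we obtain as associated graded
ring the free algebra $K\langle\p_1,\dots,\p_n\rangle$. Hence $\cD$ is a
domain. A left $\cD$-module is a $K$-vector space with additive operators
$\p_i$ which satisfy the Leibniz rule. In particular, $K$ is a simple left
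$\cD$-module. An extension $K\subset K'$ of $n$-differential fields induces an
inclusion $\cD_K\subset\cD_{K'}$.

\begin{lemma}\label{lem:taylor}
The $\cD$-module $K$ embeds in an injective $\cD$-module $T(K)$ of cardinality
$|K|^{\aleph_0}$.
\end{lemma}

\begin{proof}
Let $T(K)$ be the set of left $K$-linear maps $\phi:\cD\to K$, with the action
$(p\phi)(q)=\phi(qp)$. Evaluation at $1$ gives a natural isomorphism
$\Hom_\cD(E,T(K))\cong\Hom_K(E,K)$, so $T(K)$ is injective. The embedding sends
$a\in K$ to its formal Taylor series $q\mapsto q(a)$. The cardinality is as
claimed because $\cD$ has countably infinite dimension over $K$.
\end{proof}

\begin{lemma}\label{lem:adjoin}
Let $K$ be infinite and let $E$ be a left $\cD_K$-module containing $K$ as a
submodule. Then there is an extension $K\subset K'$ of $n$-differential fields
with $|K'|=|E|$ such that $K\subset E\subset K'$ as $\cD_K$-modules.
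\end{lemma}

\begin{proof}
Complete $1\in K$ to a $K$-basis $\{1\}\cup\{e_j\}$ of $E$. Let $K'$ be the
field of rational functions over $K$ in the indeterminates $e_j$, and identify
$E$ with the space of polynomials of degree at most one. The derivation $\p_i$
of $K$ extends uniquely to a derivation of $K'$ which sends each $e_j$ to the
element $\p_ie_j\in E$. By the Leibniz rule, this extension agrees on $E$ with
the given operator $\p_i$.
\end{proof}

\subsection{Injective fields}

\begin{proposition}\label{prop:field}
Let $\kappa$ be an infinite cardinal with $\kappa^{\aleph_0}=\kappa$. In every
characteristic there is an $n$-differential field $K$ of cardinality $\kappa$
such that
\begin{enumerate}[label=(\alph*)]
\item $K$ is an injective left $\cD_K$-module;
\item there is a homomorphism of fields $\alpha:K\to K$ whose image consists of
constants.
\end{enumerate}
\end{proposition}

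\begin{proof}
Let $K_0$ be an algebraically closed field of cardinality $\kappa$ and of the
given characteristic, with all derivations equal to zero. We define a chain of
$n$-differential fields $K_\xi$, $\xi<\omega_1$. At limit ordinals we take
unions, and we obtain $K_{\xi+1}$ by applying Lemma~\ref{lem:adjoin} to
$K_\xi\subset T(K_\xi)$. Since $\kappa^{\aleph_0}=\kappa\geq\aleph_1$, all the
$K_\xi$ and their union $K$ have cardinality $\kappa$.

(a) We check Baer's criterion. Let $L\subset\cD_K$ be a left ideal and
$h:L\to K$ a homomorphism. As a subspace of $\cD_K$, the ideal $L$ is spanned
over $K$ by countably many elements $\ell_j$. Their coefficients and the values
$h(\ell_j)$ form a countable subset of $K$, which lies in some $K_\xi$. Then
$L_\xi=\sum_j\cD_{K_\xi}\ell_j$ is a left ideal of $\cD_{K_\xi}$ contained in
$L$, and $h$ maps it to $K_\xi$. Since $T(K_\xi)$ is injective over
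$\cD_{K_\xi}$, there is an element $u\in T(K_\xi)\subset K_{\xi+1}$ with
$\ell_ju=h(\ell_j)$ for all $j$. It follows that $\ell u=h(\ell)$ for all
$\ell\in L$.

(b) Since $\kappa$ is uncountable, both $K$ and $K_0$ have transcendence degree
$\kappa$ over the prime field. As $K_0$ is algebraically closed, there is a
homomorphism of fields $K\to K_0$, and $K_0$ consists of constants.
\end{proof}

The next lemma is the place where we need two derivations. Recall that a module
is \emph{uniform} if it is nonzero and any two nonzero submodules have nonzero
intersection. An injective module is indecomposable if and only if it is
uniform.

\begin{lemma}\label{lem:two}
Let $K$ be a $2$-differential field which is injective over $\cD$.
\begin{enumerate}[label=(\alph*)]
\item Every nonzero $\ell\in\cD$ acts surjectively on $K$.
\item The subgroups
$$
  H_m=\{c\in K\mid \p_1\p_2^{\,i}c=0\text{ for }0\leq i<m\},\qquad m\in\N,
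$$
form a strictly descending chain.
\item The $\cD$-module $K^\N$ contains a nonzero injective submodule $Q$ which
has no uniform submodule.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\cD$ is a domain, the left ideal $\cD\ell$ is free on $\ell$. For
$c\in K$, the homomorphism $\cD\ell\to K$ with $\ell\mapsto c$ extends to
$\cD$. The image $u$ of $1$ satisfies $\ell u=c$.

(b) Put $w_i=\p_1\p_2^{\,i}$. The left ideal $\cD w_i$ is spanned over $K$ by
the words which end in $w_i$, and no word ends in two different $w_i$. Hence
$\sum_i\cD w_i$ is free on the $w_i$. As in (a), for every sequence $(c_i)$ in
$K$ we find $u\in K$ with $w_iu=c_i$ for all $i$. Taking $c_m=1$ and $c_i=0$
for $i\neq m$ gives an element of $H_m\setminus H_{m+1}$.

(c) By (a), no nonzero operator annihilates $K$. The operators of order at most
$m$ form a finite dimensional left $K$-vector space. So there is a finite
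subset of $K$ which is annihilated by no nonzero operator of order at most $m$.
Listing the elements of these finite sets for all $m$, we obtain $u\in K^\N$
with $\cD u\cong\cD$. Since $K^\N$ is injective, it contains an injective hull
$Q$ of $\cD u$.

A uniform submodule of $Q$ would meet $\cD u$ in a uniform submodule. But $\cD$
has no uniform left ideal, because for $\ell\neq0$ the left ideal $\cD\ell$
contains the direct sum $\cD\p_1\ell\oplus\cD\p_2\ell$.
\end{proof}

\section{A module of length two}\label{sec:module}

In this section we translate modules over $\cD$ into modules over an artinian
ring and prove Theorem~\ref{thm:main3}.

Let $K$ be an $n$-differential field. Let $B$ be the right $K$-vector space with
basis $e_0,\dots,e_n$. The formulas
$$
  ae_0=e_0a,\qquad ae_i=e_ia+e_0\,\p_i(a)\quad(1\leq i\leq n)
$$
make $B$ a $K$-bimodule, and $e_0,\dots,e_n$ is also a left basis. Let
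$A=K\oplus B$ be the ring in which $B$ is an ideal of square zero. It is local
with radical $B$, and it has length $n+2$ on either side.

For a left $\cD$-module $E$ we define a right $A$-module $M(E)=E\times E$ by
$$
  (u,v)\Bigl(a+\sum_{i=0}^ne_ib_i\Bigr)
  =\Bigl(au,\ av+b_0u+\sum_{i=1}^nb_i\,\p_iu\Bigr).
$$
The only module axiom which is not evident is
$((u,v)a)e_i=(u,v)(ae_i)$, and this is the Leibniz rule in $E$. The functor $M$
commutes with direct sums and direct products.

\begin{proposition}\label{prop:translate}
The $A$-module $M(E)$ is algebraically compact if and only if the $\cD$-module
$E$ is. The same holds for $\Sigma$-algebraic compactness.
\end{proposition}

\begin{proof}
An $A$-linear map $g:M(E')\to M(E)$ sends $M(E')B=0\times E'$ to $0\times E$.
It therefore has the form
$$
  g(u,v)=(\phi u,\ \psi u+\phi'v)
$$
with $K$-linear maps $\phi,\phi',\psi$. Compatibility with $e_0$ gives
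$\phi'=\phi$, and compatibility with $e_i$ then gives $\phi\p_i=\p_i\phi$. So
$\phi$ is $\cD$-linear.

We apply this to $E'=E^I$. If $g$ extends the sum map of $M(E)$, then $\phi$
extends the sum map of $E$. Conversely, if a $\cD$-linear map $\phi$ extends
the sum map of $E$, then $M(\phi)$ extends that of $M(E)$. The first assertion
now follows from Theorem~\ref{thm:ac}(iii). The second is the first applied to
the modules $E^{(I)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
Take $n=2$ and $K$ as in Proposition~\ref{prop:field}. The $\cD$-module $K$ is
injective, hence algebraically compact. The subgroups $H_m$ of
Lemma~\ref{lem:two}(b) are definable, so it is not $\Sigma$-algebraically
compact. By Proposition~\ref{prop:translate}, the same two statements hold for
the $A$-module $M(K)$, which has length two.
\end{proof}

\section{A right artinian ring of length four}\label{sec:ring}

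In this section we prove Theorem~\ref{thm:main1}. We fix a $2$-differential
field $K$ and a homomorphism $\alpha:K\to K$ as in
Proposition~\ref{prop:field}.

\subsection{Definition of the ring}

By Lemma~\ref{lem:two}(a) there is an element $t\in K$ with $\p_1t=1$. It does
not lie in $\alpha(K)$, so $1$ and $t$ are linearly independent over
$\alpha(K)$. This allows us to store both derivations in the single map
$$
  \delta:K\to K,\qquad \delta(a)=\alpha(\p_1a)+t\,\alpha(\p_2a).
$$
It is additive and satisfies
\begin{equation}\label{eq:delta}
  \delta(aa')=\delta(a)\alpha(a')+\alpha(a)\delta(a'),\qquad
  \delta\circ\alpha=0.
\end{equation}
The second identity holds because $\alpha(K)$ consists of constants. Let
$R\subset M_4(K)$ be the additive group of all matrices
$$
  [a,b,c,d]=
  \begin{pmatrix}
    \alpha^2(a) & \alpha(c) & \delta(c) & d\\
    0 & \alpha(a) & \delta(a) & b\\
    0 & 0 & \alpha(a) & c\\
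    0 & 0 & 0 & a
  \end{pmatrix},
  \qquad a,b,c,d\in K.
$$

\begin{lemma}\label{lem:ring}
The group $R$ is a subring of $M_4(K)$. It is local and right artinian, of right
length four, and $J^3=0$.
\end{lemma}

\begin{proof}
The identity matrix is $[1,0,0,0]$. We claim that
$[a,b,c,d]\,[a',b',c',d']=[a'',b'',c'',d'']$ with
\begin{equation}\label{eq:mult}
\begin{aligned}
  a''&=aa',\\
  b''&=ba'+\alpha(a)b'+\delta(a)c',\\
  c''&=ca'+\alpha(a)c',\\
  d''&=da'+\alpha(c)b'+\delta(c)c'+\alpha^2(a)d'.
\end{aligned}
\end{equation}
These formulas describe the last column of the product, and the diagonal
entries are clearly correct. By~\eqref{eq:delta}, the entries in the positions
$(2,3)$, $(1,2)$ and $(1,3)$ are
\begin{align*}
  \alpha(a)\delta(a')+\delta(a)\alpha(a')&=\delta(a''),\\
  \alpha^2(a)\alpha(c')+\alpha(c)\alpha(a')&=\alpha(c''),\\
  \alpha^2(a)\delta(c')+\alpha(c)\delta(a')+\delta(c)\alpha(a')&=\delta(c'').
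\end{align*}
This proves the claim, so $R$ is a subring.

By~\eqref{eq:mult}, the map $a\mapsto[a,0,0,0]$ identifies $K$ with a subring of
$R$, and right multiplication by $a'\in K$ multiplies all four coordinates by
$a'$. Thus $R$ is a right $K$-vector space of dimension four, and hence right
artinian. The elements with $a=0$ form an ideal with quotient $K$. Its square
consists of the elements $[0,0,0,d]$ and its cube is zero. So this ideal is
$J$, the ring is local, and its simple right module has dimension one over $K$.
Therefore the right length is four.
\end{proof}

For a set $I$ we write the elements of $R^I$ as $[a,b,c,d]$ with
$a,b,c,d\in K^I$, and we let $\alpha$, $\delta$, $\p_1$, $\p_2$ act on $K^I$
coordinatewise. The right action of $R$ on $R^I$ is then given by the same
formulas~\eqref{eq:mult}.

\subsection{Failure of the chain condition}

Consider the elements
$$
  x=[0,1,0,0],\qquad y=[0,0,1,0],\qquad z=[0,0,0,1]
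$$
of $R$. For $u=[a,b,c,d]\in R^I$ we put $\gamma(u)=c$. The following lemma
recovers the two derivations from the module structure.

\begin{lemma}\label{lem:recover}
Elements $u,u_1,u_2\in R^I$ satisfy the linear system
\begin{equation}\label{eq:system}
  uz=u_1z=u_2z=0,\qquad uy=u_1x+u_2xt
\end{equation}
if and only if they lie in $J^I$ and $\gamma(u_i)=\p_i\gamma(u)$ for $i=1,2$.
\end{lemma}

\begin{proof}
We may assume that $I$ has one element. By~\eqref{eq:mult} we have
$[a,b,c,d]z=z\,\alpha^2(a)$, so the first three equations say that
$u,u_1,u_2\in J$. For $u\in J$ we have $ux=z\,\alpha(\gamma(u))$ and
$uy=z\,\delta(\gamma(u))$. The last equation thus becomes
$$
  \alpha(\p_1\gamma(u))+t\,\alpha(\p_2\gamma(u))
  =\alpha(\gamma(u_1))+t\,\alpha(\gamma(u_2)).
$$
The lemma follows because $\alpha$ is injective and $1,t$ are linearly
independent over $\alpha(K)$.
\end{proof}

\begin{proposition}\label{prop:not-Sigma}
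The module $R_R$ is not $\Sigma$-algebraically compact.
\end{proposition}

\begin{proof}
The map $\gamma:J\to K$ is surjective. Hence, by Lemma~\ref{lem:recover}, the
set of pairs $(u,v)\in J^{\times2}$ with $\gamma(v)=\p_i\gamma(u)$ is a
projection of the solution set of~\eqref{eq:system}. By composing these
relations, we see for every nonempty word $w$ that the set of pairs with
$\gamma(v)=w\gamma(u)$ is a projection of the solution set of a finite
homogeneous linear system. For $v\in J$, the condition $\gamma(v)=0$ is the
equation $vx=0$. So the subgroup $\{u\in J\mid w\gamma(u)=0\}$ is definable in
$R_R$.

Taking finite intersections, we find that the subgroups
$\{u\in J\mid\gamma(u)\in H_m\}$ are definable. They form a strictly descending
chain by Lemma~\ref{lem:two}(b), and we conclude by Theorem~\ref{thm:Sigma}.
\end{proof}

\subsection{Algebraic compactness}

The three layers of $R$ are linked by $\alpha$ and $\delta$, so we need to
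transport linear maps along $\alpha$. For a $K$-subspace $V\subset K^I$, let
$V^\alpha\subset K^I$ be the $K$-linear span of $\alpha(V)$.

\begin{lemma}\label{lem:twist}
Let $V\subset K^I$ and $V'\subset K^{I'}$ be $K$-subspaces and let
$\phi:V\to V'$ be $K$-linear.
\begin{enumerate}[label=(\alph*)]
\item $V^\alpha$ is a $\cD$-submodule of $K^I$, and it is a direct sum of
copies of the $\cD$-module $K$.
\item There is a unique $K$-linear map $\phi^\alpha:V^\alpha\to(V')^\alpha$ with
$\phi^\alpha\circ\alpha=\alpha\circ\phi$. It is $\cD$-linear.
\item If $V$, $V'$ are $\cD$-submodules and $\phi$ is $\cD$-linear, then
$\delta(V)\subset V^\alpha$ and $\phi^\alpha\circ\delta=\delta\circ\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
A finite family in $K^I$ is linearly independent if and only if one of its
maximal minors is nonzero, and $\alpha$ preserves this property. Moreover
$\alpha(av)=\alpha(a)\alpha(v)$. Hence $\alpha$ carries a basis of $V$ to a
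basis of $V^\alpha$. This gives the existence and uniqueness of $\phi^\alpha$.

The coordinates of $\alpha(v)$ are constants, so
$\p_i(a\,\alpha(v))=\p_i(a)\,\alpha(v)$ for all $a\in K$. This implies (a) and
the $\cD$-linearity of $\phi^\alpha$. Finally, under the assumptions of (c) we
have $\delta(v)=\alpha(\p_1v)+t\,\alpha(\p_2v)\in V^\alpha$ and
\[
  \phi^\alpha(\delta v)=\alpha(\phi\p_1v)+t\,\alpha(\phi\p_2v)
  =\delta(\phi v).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:compact}
The module $R_R$ is algebraically compact.
\end{proposition}

\begin{proof}
We verify condition (iii) of Theorem~\ref{thm:ac}. Let $I$ be a set, and let
$\varepsilon_i$, $i\in I$, be the standard basis of $K^{(I)}$. A $K$-linear map
$K^I\to K$ extends the sum map if and only if it sends every $\varepsilon_i$
to $1$.

Since $K$ is injective over $\cD$, the sum map $K^{(I)}\to K$ has a
$\cD$-linear extension $S_0:K^I\to K$. By Lemma~\ref{lem:twist}(a,b), the map
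$S_0^\alpha$ is a $\cD$-linear map from a submodule of $K^I$ to $K$. Using
injectivity again, we extend it to a $\cD$-linear map $S_1:K^I\to K$. In the
same way we extend $S_1^\alpha$ to a $\cD$-linear map $S_2:K^I\to K$. By
Lemma~\ref{lem:twist}(b,c) we have
\begin{equation}\label{eq:S}
  S_{j+1}\circ\alpha=\alpha\circ S_j,\qquad
  S_{j+1}\circ\delta=\delta\circ S_j\qquad(j=0,1).
\end{equation}
Since $\alpha(\varepsilon_i)=\varepsilon_i$, the first identity shows that
$S_1$ and $S_2$ also extend the sum map. Therefore
$$
  S:R^I\to R,\qquad S[a,b,c,d]=[S_0a,\,S_1b,\,S_1c,\,S_2d]
$$
is an additive extension of the sum map $R^{(I)}\to R$.

It remains to show that $S$ is right $R$-linear. Let $[a',b',c',d']\in R$, and
define $a'',b'',c'',d''\in K^I$ by~\eqref{eq:mult}. The $K$-linearity of the
$S_j$ and the identities~\eqref{eq:S} give
\begin{align*}
  S_0a''&=(S_0a)a',\\
  S_1b''&=(S_1b)a'+\alpha(S_0a)b'+\delta(S_0a)c',\\
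  S_1c''&=(S_1c)a'+\alpha(S_0a)c',\\
  S_2d''&=(S_2d)a'+\alpha(S_1c)b'+\delta(S_1c)c'+\alpha^2(S_0a)d'.
\end{align*}
By~\eqref{eq:mult}, the right hand sides are the coordinates of the product of
$S[a,b,c,d]$ and $[a',b',c',d']$.
\end{proof}

\subsection{A superdecomposable summand}

\begin{proposition}\label{prop:super}
Let $Q\subset K^\N$ be as in Lemma~\ref{lem:two}(c). Then
$$
  N=\{[0,0,c,d]\mid c\in Q,\ d\in Q^\alpha\}
$$
is a superdecomposable direct summand of the right module $R^\N$.
\end{proposition}

\begin{proof}
We first construct a projection onto $N$. The $\cD$-module $W=(K^\N)^\alpha$ is
semisimple by Lemma~\ref{lem:twist}(a), whereas $Q$ has no simple submodule.
Hence $Q\cap W=0$. Since $Q$ is injective, the projection $Q\oplus W\to Q$
extends to a $\cD$-linear map $p:K^\N\to Q$. Extend $p^\alpha:W\to Q^\alpha$ to
a $K$-linear map $q:K^\N\to Q^\alpha$. Then $q$ is the identity on $Q^\alpha$,
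and Lemma~\ref{lem:twist} gives
$$
  p\circ\alpha=0,\qquad q\circ\alpha=\alpha\circ p,\qquad
  q\circ\delta=\delta\circ p,\qquad q\circ\alpha^2=0.
$$
With the notation of~\eqref{eq:mult} it follows that
$$
  pc''=(pc)a',\qquad qd''=(qd)a'+\alpha(pc)b'+\delta(pc)c'.
$$
So the map $[a,b,c,d]\mapsto[0,0,pc,qd]$ is $R$-linear. It is idempotent with
image $N$, and $N\neq0$.

Next we compare the endomorphisms of $N$ and $Q$. By~\eqref{eq:mult} we have
$NJ=\{[0,0,0,d]\mid d\in Q^\alpha\}$ and $NJ^2=0$. Thus $\gamma$ identifies
$N/NJ$ with $Q$, and every $g\in\End_R(N)$ induces a $K$-linear map
$\ol g:Q\to Q$. Given $u\in N$, choose $u_1,u_2\in N$ with
$\gamma(u_i)=\p_i\gamma(u)$. Then $u,u_1,u_2$ satisfy~\eqref{eq:system}, and
hence so do their images under $g$. By Lemma~\ref{lem:recover} this means that
$\ol g$ commutes with $\p_1$ and $\p_2$. We obtain a ring homomorphism
$$
  \End_R(N)\to\End_\cD(Q),\qquad g\mapsto\ol g.
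$$
It is surjective: for $\phi\in\End_\cD(Q)$, the map
$[0,0,c,d]\mapsto[0,0,\phi c,\phi^\alpha d]$ is $R$-linear by
Lemma~\ref{lem:twist}. Its kernel has square zero, since a map $N\to NJ$
vanishes on $NJ$.

Let now $e\in\End_R(N)$ be a nonzero idempotent. Then $\ol e\neq0$. The module
$\ol eQ$ is nonzero, injective and not uniform, so its endomorphism ring
contains an idempotent different from $0$ and $1$. This idempotent lifts along
the surjection $\End_R(eN)\to\End_\cD(\ol eQ)$, whose kernel has square zero.
Hence $eN$ is decomposable.
\end{proof}

This completes the proof of Theorem~\ref{thm:main1}.

\appendix

\section{Fields with one derivation}\label{sec:one}

In this appendix $K$ is a field with one derivation $\p$ and constants $C$. The
ring $\cD=K[\p]$ is then a principal left and right ideal domain, and $C$ lies
in its center. The following result, together with
Proposition~\ref{prop:translate}, shows that no choice of $(K,\p)$ makes the
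module $M(K)$ an example as in Theorem~\ref{thm:main3}. The reason is that a
single unsolvable equation, combined with compactness, forces $K$ to have as a
quotient a linearly compact $C$-vector space of too large a dimension.

\begin{proposition}\label{prop:one}
The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item the $\cD$-module $K$ is algebraically compact;
\item the $\cD$-module $K$ is $\Sigma$-algebraically compact;
\item $\dim_CK<\infty$, or every nonzero $\ell\in\cD$ acts surjectively on $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
(ii) $\Rightarrow$ (i). This is clear.

(iii) $\Rightarrow$ (ii). Definable subgroups of $K$ are $C$-subspaces, so in
the first case they satisfy the descending chain condition. In the second case
every direct sum of copies of $K$ is divisible. It is then injective by Baer's
criterion, because left ideals of $\cD$ are principal.

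(i) $\Rightarrow$ (iii). Suppose that $\mu=\dim_CK$ is infinite and that
$\ell K\neq K$ for some $\ell\neq0$. Choose such an $\ell$ of least order $m$.
Then $m\geq1$, and $\ell$ is not a product of two operators of smaller order.
Hence $X=\cD/\ell\cD$ is a simple right $\cD$-module. It has dimension $m$ over
$K$, and so dimension $\mu$ over $C$.

We claim that the division ring $\Delta=\End_\cD(X)$ is finite dimensional over
$C$. It suffices to show that $C$-linearly independent elements of $\Delta$
remain linearly independent in the $K$-vector space $\End_K(X)$. Otherwise,
take a shortest relation
$$
  \sum_jg_j(\nu)a_j=0\quad\text{for all }\nu\in X,\qquad a_j\in K,\quad a_1=1,
$$
between $C$-linearly independent $g_j\in\Delta$. Apply it to $\nu\p$, and
subtract the original relation multiplied on the right by $\p$. The result is
the shorter relation $\sum_jg_j(\nu)\p(a_j)=0$. So all $a_j$ are constants,
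which is a contradiction. This proves the claim. Consequently $X$ has a basis
$(\nu_j)_{j\in\mu}$ over $\Delta$ with $\mu$ elements.

Put $H=X\otimes_\cD K\cong K/\ell K\neq0$, and consider the $C$-linear maps
$$
  \theta_j:K\to H,\qquad \theta_j(u)=\nu_j\otimes u.
$$
If $p_j\in\cD$ represents $\nu_j$, then $\ker\theta_j=\{u\mid p_ju\in\ell K\}$,
which is a definable subgroup. Let $F\subset\mu$ be finite and $j\in F$. By the
Jacobson density theorem there is $p\in\cD$ such that $\nu_jp$ is the class of
$1$ and $\nu_kp=0$ for all other $k\in F$. Since
$\theta_k(pu)=\nu_kp\otimes u$, it follows that
$(\theta_k)_{k\in F}:K\to H^F$ is surjective.

Thus, for every $(h_j)\in H^\mu$, the cosets $\theta_j^{-1}(h_j)$ have the
finite intersection property. By Theorem~\ref{thm:ac}(ii) the $C$-linear map
$(\theta_j):K\to H^\mu$ is surjective. But
$\dim_CH^\mu\geq\dim_CC^\mu\geq2^\mu$ by the Erd\H{o}s--Kaplansky
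theorem~\cite[Chapter~IX, \S5]{Jacobson}. This contradicts $\dim_CK=\mu$.
\end{proof}

\end{document}
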